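# Streaming Network Decoding of Lattice Surgery over O(d)-Bit Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networked surface code decoders such as DecoNet reconcile neighboring nodes by parallel window decoding. At code distance $d$, this takes three pipeline stages, and its distance guarantee needs $\Theta(d^2)$ shared syndrome bits per border per round. We present RimNet, in which each node streams messages computed from its own syndrome alone. Below a constant fault rate $p$, its links have a fixed width of $O(p\log^2(1/p)\,d)$ bits per round. We prove that RimNet decodes dynamic lattice surgery on any number $l$ of logical qubits with failure probability at most $N(Cp)^{\lceil d/2\rceil}$, where $N$ counts the possible faults. This exponent is optimal even for a centralized decoder. For patch readouts and merge parities, a second path delivers the outcome in $O(\log d+\log l)$ gate delays. For weak noise, this answers a question of Scavino Alfaro on streaming decoding. The results are asymptotic, and we report no experiments.

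## I. Introduction

Surface code computers perform logical operations by lattice surgery [2], and their decoders must keep pace with the measurements [3]. With many logical qubits, the work has to be spread over a network. Liyanage et al. built such a network, DecoNet [1], which keeps its throughput as $l$ grows while its latency grows by $O(\log l)$.

DecoNet runs parallel window decoding in three groups of nodes, so results trail the measurements by at least $3d$ rounds. Its accuracy is established empirically. The known proof that windows preserve the fault distance requires each window to read a buffer of width about $d$ beyond its border [4]. This buffer contains $\Theta(d^2)$ detectors per round.

Scavino Alfaro recently showed that less traffic can suffice [5]. For one memory split between two modules, $\Theta(d^2)$ bits over $d$ rounds are necessary and sufficient for an error rate $e^{-cd}$ with a small constant $c$. That work leaves open whether a streaming schedule with $O(d)$ bits per cycle can decide within $O(\log d)$ cycles of readout.

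We present **RimNet**, a decoding protocol for DecoNet's tree-grid topology, and make three contributions.

- **Optimal error exponent over narrow links.** RimNet attains the exponent $\lceil d/2\rceil$ for dynamic lattice surgery on any number of nodes. Its links carry $O(d)$ bits per round, with a coefficient that vanishes with $p$.
- **One stage.** No node waits for another node's window. A block waits for $d+o(d)$ further rounds and one matching.
- **Logarithmic reaction time while streaming.** Readouts and merge parities bypass the matching and arrive after $O(\log d+\log l)$ gate delays.

## II. Background

### A. Lattice Surgery and Decoding Graphs

The vertices of a decoding graph $G$ are detectors, and its $N$ edges are elementary faults. An edge with only one endpoint is a *boundary edge*. We add sets modulo 2. For an edge set $X$, the syndrome $\partial X$ is the set of detectors that meet an odd number of its edges. Its elements are *defects*.

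Each logical outcome is specified by an edge set $\lambda$, and we write $\lambda(X)=|\lambda\cap X| \bmod 2$. Given $\partial E$ for the unknown error $E$, the decoder must find $\lambda(E)$. A set $X$ is *trivial* if $\partial X=\emptyset$ and $\lambda(X)=0$ for every outcome. We assume the following.

- **(A1) Locality.** Detectors have integer coordinates $(x,y,t)$, with $O(1)$ detectors per point and degree at most $\Delta$. The endpoints of an edge differ by at most 1 in each coordinate.
- **(A2) Fault distance.** If $\partial X=\emptyset$ and $|X|<d$, then $X$ is trivial.
- **(A3) Local stochastic noise.** $\Pr[X\subseteq E]\le p^{|X|}$ for every $X$.

These assumptions cover phenomenological noise and graphlike circuit-level noise. Magic states are treated as encoded inputs.

Conditional operations make $G$ dynamic. We fix the ideal values of all logical outcomes, which fixes $G$, and assume (A1)–(A3) on each such branch. A run leaves its branch only after a wrong outcome, which we already count as a failure.

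Distances are graph distances. The distance between two edges or sets is the least distance between their detectors. By (A1), there is a constant $\kappa$ such that at most $\kappa r^3$ edges lie within distance $r\ge1$ of any edge. An *$r$-component* of a set of detectors or edges is a maximal subset linked by steps of distance at most $r$. The connected components of an edge set are its 0-components. Logarithms have base 2.

### B. Nodes, Links and Performance Metrics

The plane is cut into square tiles whose side is at least $d$ and $O(d)$. Each of the $O(l)$ occupied tiles has one node. A detector is delivered only to the node of its tile, and an edge is owned by the node of one of its endpoints. Nodes know the shape of $G$ in nearby tiles, including the edges that lead to the next round. Adjacent nodes share a grid link, and a tree of depth $O(\log l)$ carries logical parities to a root.

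We measure latency in measurement rounds. In one round, a node evaluates **one layer of two-input gates**, with free fan-out and pipelining. A link of width $B$ moves $B$ bits per round with constant delay. The notation $O_p$ hides constants that depend on $p$.

## III. Related Work

Parallel windows were introduced in time by Skoric et al. and Tan et al., and developed in space by Lin et al. [6]. Bombín et al. proved that sufficient buffers preserve the fault distance [4], and Patchwork automates the partitioning [7]. Zhang et al. argued that windows with buffer $d$ and consistent tie-breaking need no merging step [8]. Our window stage uses their idea. All these schemes read the syndrome throughout their buffers.

The closest work is [5]. For its two-module circuit, it proves that exponentially small error requires $\Omega(d^2)$ bits in total and $\Omega(\log d)$ delay. It attains that delay by local correction and a majority vote over parity estimates, assuming that all earlier processing is complete at readout. Our fast path also uses a majority vote.

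My et al. preserve the distance with $O(d)$ syndrome bits per round, at the price of higher logical error rates [9]. Local automaton decoders [10] communicate only across borders, but do so interactively. We know of no proof that they reach the exponent $\lceil d/2\rceil$.

Local pre-decoding is an established way to save bandwidth [11]. Our pre-decoder descends from the multiscale clustering of Gács and of Bravyi and Haah [12], which Yoshida et al. refined for Union-Find [13]. Our analysis of matching follows the usual cluster counting [14]. The new elements are the graded export of §VI and the proof that it fits fixed-width links without losing the exponent.

## IV. RimNet Overview

### A. Design Goals

We want a network that is as accurate as a central decoder, up to the constant $C$, and whose links and nodes do not grow with $l$.

**Theorem 1.** *There are constants $p_0,C>0$, depending only on the geometric constants of §II, with the following property. Let $p<p_0$ and $d\ge d_0(p)$. Then, for every $l$ and every duration:*

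1. *RimNet decodes all outcomes correctly except with probability at most $N(Cp)^{\lceil d/2\rceil}$.*
2. *Its grid links have fixed width $O(p\log^2(1/p)\,d)$. A node's messages depend on no detectors but its own.*
3. *The correction of each block of $d$ rounds is final $d+O_p(\log^5d)+t_M$ rounds after the block ends, where $t_M=\mathrm{poly}(d)$ is the time for one matching. Each leaf has $\mathrm{poly}(d)$ gates and accumulates no backlog.*

No decoder has a better exponent. Split a weight-$d$ logical error into two nearly equal halves, and let $E$ equal each half with probability $p^{\lceil d/2\rceil}$ and be empty otherwise. This satisfies (A3). The halves have the same syndrome, so every decoder fails with probability at least $p^{\lceil d/2\rceil}$.

The second theorem takes the matching off the critical path. It concerns *$D$-ready* outcomes, defined in §V-C. These include readouts and merge parities of idle patches, with $D=d-o(d)$.

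**Theorem 2.** *Under the same conditions, let an outcome be $D$-ready at round $t^*$. Using tree links of the same width, the root obtains it by round $t^*+O_p(\log d+\log l)$. This adds at most $e\,q^{\lceil D/2\rceil}$ to the failure probability, where $q=O(p\log^3(1/p))$.*

### B. Key Ideas

*Cautious pre-decoding.* We clear a cluster of defects only if its isolation is much larger than its correction. Clearing can be wrong, but it alters only a small fraction of any long chain.

*Graded export.* The deeper a detector lies in a tile, the more levels of pre-decoding its node can finish alone. Each node exports every level's remaining defects in a strip along its rim. The strips widen exponentially with the level, while their defect density falls doubly exponentially.

*Exact reconstruction.* From these exports, each node computes what a central pre-decoder would have left in its window.

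## V. RimNet Decoding Algorithm

We first describe the algorithm as if one machine ran it. Fix a constant $a\ge1$, which bounds the size of the outcomes served by the fast path. Set
$$b=32\lceil\log(1/p)\rceil,\quad \delta=32/b,\quad w_k=2^k,\quad u_k=4\cdot8^k,\quad b_k=16^kb .$$
Then $p^{-\delta}\le2$ and $u_k\le b_k/4$. Let $K$ be the least positive integer with $w_{K-1}\ge(a+4)\log d$.

### A. Pre-decoding

Start with $\sigma_0=\partial E$ and run levels $k=0,\dots,K-1$. Let $S$ be a $b_k$-component of $\sigma_k$, and call the $w_k$-components of $S$ its *atoms*. We *clear* $S$ if both of the following hold:

- $|S|\le2w_k$.
- Every atom of odd size has a defect joined to the boundary by a path of at most $w_k$ edges.

To clear $S$, join one such defect of each odd atom to the boundary, and join the remaining defects of each atom in pairs. Use shortest paths, and make all choices by a fixed order.

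Let $P_S$ be the union of these paths and $c_S$ their sum, so $\partial c_S=S$. There are at most $2w_k$ paths, each with at most $2w_k^2$ edges. Hence $|P_S|\le u_k$, and all endpoints of $P_S$ lie within distance $u_k$ of $S$.

Let $C_k$ be the sum of the $c_S$ at level $k$, and put $\sigma_{k+1}=\sigma_k+\partial C_k$. Write $C_{\rm pre}=\sum_kC_k$, and let $P$ be the union of all $P_S$ over all levels.

Level $k$ is local. Within distance $2w_kb_k$ of a defect, one sees either its whole $b_k$-component and the gap around it, or more than $2w_k$ linked defects. So each bit of $\sigma_{k+1}$ and $C_k$ depends only on $\sigma_k$ within distance $\rho_k=3w_kb_k$. Each bit of $\sigma_k$ therefore depends only on $\sigma_0$ within distance
$$R_k=\sum_{j<k}\rho_j\le\rho_k .$$
We have $R_K=O(b\log^5d)$. We take $d$ large enough that $R_K<d$, which gives $b_k<d/3$ for $k<K$.

### B. Combining Decoding Blocks

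A *block* $A$ consists of the edges that one node owns during $d$ consecutive rounds. Its *window* $W$ is the set of detectors at distance less than $d$ from $A$.

Order the edges by time and position, and give the $i$th edge weight $1+2^{-i}$. Distinct sets then have distinct weights, and a set of least weight also has the fewest edges. Only the order matters, so a node may renumber the edges of its window.

The node finds the least-weight set $C_A$ of edges meeting $W$ whose syndrome agrees with $\sigma_K$ on $W$. This is a matching problem, solvable in polynomial time [15]. The final correction on $A$ is $(C_{\rm pre}+C_A)\cap A$. Windows exchange no results.

### C. Fast Path

A block is *settled* once its correction has entered the Pauli frame at the root. Edges of all other blocks are *open*. For a set $Y$ of detectors, let $\mathrm{cut}(Y)$ be the set of edges with exactly one endpoint in $Y$.

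An outcome $\lambda$ is *$D$-ready* at round $t^*$, where $D\le d$, if the nodes have been given detector sets $Y_1,\dots,Y_D$ such that:

- The sets $\lambda_j$ of open edges in $\lambda+\mathrm{cut}(Y_j)$ are pairwise disjoint.
- The $Y_j$, the $\lambda_j$ and the open part of $\lambda$ have at most $d^a$ elements in total.
- All detectors within distance $R_K$ of the $Y_j$ or of the open part of $\lambda$ are measured by round $t^*$.

Let $C^\circ$ be the window corrections committed on settled blocks. The root outputs the majority of the votes
$$v_j=\lambda(C_{\rm pre}+C^\circ)+|(\sigma_K+\partial C^\circ)\cap Y_j| \bmod 2. \tag{1}$$

**Lemma 1.** *If the open part of $\lambda$ consists of boundary edges, the first condition can be met for every $D\le d$, with all $Y_j$ at distance less than $D$ from that part.*

*Proof.* Let $h(v)$ be the least number of edges in an open path that starts with an edge of $\lambda$ and ends at $v$. Put $Y_j=\{v:h(v)<j\}$. Then $\lambda_1$ is the open part of $\lambda$, and these edges cancel in every other $\lambda_j$. An open edge with two endpoints lies in $\lambda_j$ only if they have heights $j-1$ and $j$. An open boundary edge outside $\lambda$ with endpoint $v$ completes a logical error of weight $h(v)+1$. By (A2), $h(v)\ge d-1$, so this edge can lie only in $\lambda_d$. ∎

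The readout of an idle patch and the joint parity of a merge of idle patches have this form, since their correlation surfaces can be placed along a boundary. Such an outcome is $(d-R_K)$-ready once all detectors at distance less than $d$ from it have been measured. The size condition holds for a suitable $a$ when the open part spans $\mathrm{poly}(d)$ patches and rounds. An isolated memory is $d$-ready at readout.

## VI. RimNet Network Architecture

### A. Graded Export

The *depth* of a detector is its horizontal $\ell_\infty$ distance to the nearest site outside its tile. Depth is at least 1 and increases by at most 1 along an edge. A node can compute $\sigma_k$ by itself wherever the depth exceeds $R_k$. It exports $\sigma_k$ on the zone
$$Z_k=\{v:R_k<\mathrm{depth}(v)\le R_{k+1}+\rho_k\}\quad(k<K),\qquad Z_K=\{v:\mathrm{depth}(v)>R_K\}.$$

The value $\sigma_k(v)$ is *due* when the last detector within distance $R_k$ of $v$ has been measured. Time is divided into frames of $\tau=\lceil p^{-1}\log d\rceil$ rounds. After each frame, a node sends the exported defects that became due during it. The grid relays this message to the surrounding $5\times5$ tiles. When an isolated patch is read out, all its remaining values become due at once.

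### B. Messaging Format

A message has one fixed-size slot per level. A defect in slot $k$ lies in $Z_k$ within the last $\tau+R_k$ rounds. Let $n_k$ bound both the number of these positions and the number of edges meeting them:
$$n_k=O\big(d\rho_k(\tau+R_k)\big)\quad(k<K),\qquad n_K=O\big(d^2(\tau+R_K)\big).$$
Define
$$\Lambda=2^{29}\kappa b^3,\qquad q=8\Lambda p,\qquad q_0=p,\qquad q_k=q^{\,w_{k-1}+1}\quad(k\ge1).$$
We choose $p_0$ small enough that $q\le1/2$. Slot $k$ holds up to $2m_k$ defects, where
$$m_k=\lceil3n_kq_k+d\log(1/p)\rceil .$$
We use the Elias–Fano code [16], which stores at most $m$ of $n$ positions in $O(m\log(2+n/m))$ bits. An overflow counts as a decoding failure.

### C. Reconstruction at the Leaves

**Lemma 2.** *If no slot overflows, each node can compute $\sigma_K$ on its own and the eight adjacent tiles, and $C_{\rm pre}$ on its own edges. Each bit needs only values that are due once all detectors within distance $R_K$ of it have been measured.*

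*Proof.* For $k<K$, let $T_k$ be the set of detectors of depth at most $R_{k+1}+\rho_k$. The messages contain $\sigma_0$ on $T_0=Z_0$. Given $\sigma_k$ on $T_k$, locality gives $\sigma_{k+1}$ at depth at most $R_{k+1}$. The export on $Z_{k+1}$ supplies the rest of $T_{k+1}$, or the rest of the tile if $k+1=K$.

A bit of $C_k$ on an owned edge needs $\sigma_k$ within distance $\rho_k$. Each such detector either lies in $T_k$ or lies in the node's own tile at depth above $R_k$, so its value is available.

For every value $\sigma_k(v)$ used, the $R_k$-ball around $v$ lies inside the $R_K$-ball around the output bit. This gives the claim about due times. Since $R_K<d$, it also shows that the $5\times5$ tiles suffice. ∎

Every window of a node lies within these nine tiles. Without overflow, the network therefore computes exactly the algorithm of §V.

## VII. Circuit Implementation

Each output bit of a pre-decoding level depends on $\mathrm{polylog}(d)$ input bits, for fixed $p$. It is computed by reachability, shortest paths, sorting and counting. On $s$ input bits, these tasks have polynomial-size circuits of depth $O(\log^2s)$. All $K$ levels together have depth $O_p((\log\log d)^3)$.

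Encoding and decoding a slot need only prefix sums and indexing, which have polynomial size and depth $O(\log d)$. The same bounds hold for a node's share of (1) and for the majority.

These circuits and the matching circuit are feed-forward and read a bounded stretch of recent data. They can be pipelined, and their size and depth do not depend on $l$ or on the error.

## VIII. Evaluation

Our evaluation is analytical and answers three questions.

- **Accuracy:** Does pre-decoding preserve the exponent $\lceil d/2\rceil$?
- **Bandwidth:** Do the exports fit their slots, and how wide must the links be?
- **Latency:** When are corrections and outcomes available?

### A. Methodology

We need two facts about the pre-decoder. Its corrections are sparse on every large connected set, and the error it leaves is unlikely to be large.

**Lemma 3.** *Every connected edge set $\Gamma$ with $|\Gamma|\ge d$ satisfies $|\Gamma\cap P|\le\delta|\Gamma|$.*

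*Proof.* Suppose $\Gamma$ meets a set $P_S$ of level $k$. Growing from a common edge, we find $b_k/4$ edges of $\Gamma$ whose endpoints lie within $u_k+b_k/4\le b_k/2$ of $S$. Different $S$ at one level are more than $b_k$ apart, so these groups of edges are disjoint. Thus $\Gamma$ meets at most $4|\Gamma|/b_k$ sets of level $k$, and
$$|\Gamma\cap P|\le|\Gamma|\sum_k\frac{4u_k}{b_k}\le\frac{32}{b}|\Gamma|. \qquad\blacksquare$$

The next lemma tracks a residual error $F_k$ inside a hull $H_k$. The decoder knows neither set.

**Lemma 4.** *For each $k\le K$ there are sets $F_k\subseteq H_k\subseteq E\cup P$, with $F_0=H_0=E$, such that:*

1. *$\partial F_k=\sigma_k$, and $E+C_0+\dots+C_{k-1}+F_k$ is trivial.*
2. *For each $j<k$, every $b_j$-component of $H_k$ has more than $w_j$ edges.*
3. *If $k\ge1$, every $b_{k-1}$-component $Q$ of $H_k$ has $|Q\cap E|\ge(1-\delta)|Q|$.*

*Proof.* We construct level $k+1$ from level $k$.

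*Small and large clusters.* For a cleared $S$, let $F^S$ be the union of the connected components of $F_k$ that meet $S$. Call $S$ *small* if $|F^S|\le b_k/2$, and *large* otherwise. If $S$ is small, every defect of $F^S$ is within $b_k$ of $S$ and so belongs to $S$. Then $F^S+c_S$ has no syndrome and fewer than $d$ edges, so it is trivial.

*Light and heavy components.* Call a $b_k$-component $Q$ of $H_k$ *light* if $|Q|\le w_k$, and *heavy* otherwise. A light $Q$ has at most $2w_k$ defects, and they are more than $b_k$ from all other defects. So they form whole $b_k$-components of $\sigma_k$.

Each connected component of $F_k\cap Q$ has at most $w_k$ edges, so its defects lie in one atom. If their number is odd, the component contains a boundary edge. Every odd atom therefore reaches the boundary within $w_k$ edges. Hence all defects of a light component belong to cleared sets, and these sets are small.

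*Construction.* To obtain $F_{k+1}$, delete from $F_k$ all edges in light components and all $F^S$ with $S$ small. Then add $c_S$ for each large $S$. Let $H_{k+1}$ be the union of the heavy components and of the sets $P_S$ with $S$ large. The required inclusions follow.

Each deleted part is either some $F^S$ or a connected component with no syndrome and at most $w_k$ edges. The latter is trivial by (A2). This proves statement 1.

The heavy components are unions of $b_j$-components of $H_k$ for every $j\le k$, and these have more than $w_j$ edges. Each added path starts at a defect of a heavy component. Adding it only enlarges or merges components, which proves statement 2.

For statement 3, take a large $S$ and grow outward from it within $F^S$. This gives $b_k/2$ edges with all endpoints within $b_k/2$ of $S$. They lie in the heavy component that meets $S$, and these groups are disjoint for different $S$. So a heavy component $Q$ gains at most $(2u_k/b_k)|Q|$ edges.

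Each $b_k$-component of $H_{k+1}$ is a union of heavy components with their added paths. By induction, its size exceeds its number of edges in $E$ by a factor of at most
$$\prod_{j\le k}(1+2u_j/b_j)\le e^{16/b}\le(1-\delta)^{-1}. \qquad\blacksquare$$

**Lemma 5.** *For $1\le k\le K$, any fixed edge set $U$, and $q\le x\le1$,*
$$\Pr\big[|F_k\cap U|\ge m\big]\le x^m\exp\!\Big(2|U|\,\big(q/(2x)\big)^{w_{k-1}+1}\Big).$$

*Proof.* Call an edge set *admissible* if it is a single $b_{k-1}$-component and satisfies statement 2 of Lemma 4. We first show that at most $\Lambda^M$ admissible sets of size $M$ contain a given edge.

Take a minimum spanning tree on the $M$ elements, with distances as link lengths. The *type* of a link is the least $j$ such that its length is at most $b_j$. For $j<k$, the number of links longer than $b_j$ is one less than the number of $b_j$-components, so it is below $M/2^j$. No link is longer than $b_{k-1}$. The types therefore sum to at most $2M$.

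There are at most $4^M$ rooted plane trees and at most $\binom{3M}{M}\le8^M$ such assignments of types. Given its parent, a child of type $j$ has at most $\kappa b^316^{3j}$ positions. The count is thus at most $(32\kappa b^3)^M16^{6M}=\Lambda^M$.

Now let $Q$ be the union of the $b_{k-1}$-components of $H_k$ that meet $U$. These components are admissible, $|Q|\ge|F_k\cap U|$, and $|Q\cap E|\ge(1-\delta)|Q|$. For a fixed candidate $Q$ with $|Q|\ge m$, (A3) bounds the probability of the last inequality by
$$2^{|Q|}p^{(1-\delta)|Q|}\le(4p)^{|Q|}\le x^m(\theta/\Lambda)^{|Q|},\qquad\theta=\frac{q}{2x}\le\frac12 .$$

A candidate is specified by assigning each of its components to its first edge in $U$. Therefore
$$\sum_Q(\theta/\Lambda)^{|Q|}\le\Big(1+\sum_{M>w_{k-1}}\theta^M\Big)^{|U|}\le\exp\!\big(2|U|\theta^{w_{k-1}+1}\big). \qquad\blacksquare$$

### B. Accuracy of RimNet

Write $F=F_K$, and let $C^*$ be the least-weight edge set in all of $G$ with syndrome $\sigma_K$. Call a connected edge set $\Gamma$ *bad* if
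$$|\Gamma|\ge d\quad\text{and}\quad|\Gamma\cap F|\ge\max(d/2,\ |\Gamma|/3).$$

**Lemma 6.** *If there is no bad set, then every connected component of $F\cup C^*$ has fewer than $d$ edges, $E+C_{\rm pre}+C^*$ is trivial, and $C_A\cap A=C^*\cap A$ for every block $A$.*

*Proof.* Let $\Gamma$ be a connected component of $F\cup C^*$. Replacing $C^*\cap\Gamma$ by $F\cap\Gamma$ preserves the syndrome, so
$$|C^*\cap\Gamma|\le|F\cap\Gamma|. \tag{2}$$
If $|\Gamma|\ge d$, then $\Gamma$ would be bad. So all components have fewer than $d$ edges, and $F+C^*$ is trivial by (A2). Lemma 4 now gives the second claim.

Suppose that $C_A$ and $C^*$ differ on an edge $f\in A$. Let $X$ be the connected component of $C_A+C^*$ that contains $f$. If all detectors of $X$ lie in $W$, then $\partial X=\emptyset$, so $C_A+X$ and $C^*+X$ are feasible for their respective problems. The two weight changes are opposite and nonzero, which contradicts minimality. Hence $X$ leaves $W$, and $|X|\ge d$.

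Let $\Gamma$ be the connected component of $F\cup C^*\cup C_A$ that contains $X$. Inequality (2) holds as before. Replacing $C_A\cap\Gamma$ by the edges of $F\cap\Gamma$ that meet $W$ also gives $|C_A\cap\Gamma|\le|F\cap\Gamma|$. Thus $|\Gamma|\le3|F\cap\Gamma|$ and $d\le|X|\le2|F\cap\Gamma|$. So $\Gamma$ is bad, a contradiction. ∎

A bad set with $|\Gamma\cap F|=m$ has at most $3m$ edges. Since $F\subseteq E\cup P$, Lemma 3 shows that at least $(1-3\delta)m$ of them lie in $E$. For a fixed set, this has probability at most $2^{3m}p^{(1-3\delta)m}\le(64p)^m$.

At most $(2e\Delta)^n$ connected sets of $n$ edges contain a given edge [14]. If $(8e\Delta)^3p\le1/2$, then
$$\Pr[\text{a bad set exists}]\le\sum_{m\ge\lceil d/2\rceil}2N(2e\Delta)^{3m}(64p)^m\le4N\big((8e\Delta)^3p\big)^{\lceil d/2\rceil}. \tag{3}$$

### C. Bandwidth of RimNet

*Overflow.* Let $U$ be the edges that meet the positions of one level-$k$ slot. An overflow implies $|F_k\cap U|\ge m_k$. This has probability at most
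$$2^{-m_k}e^{2n_kq_k}\le p^d .$$
For $k\ge1$, this is Lemma 5 with $x=1/2$. For $k=0$, it follows from $\binom{|U|}{m}p^m\le2^{-m}(1+2p)^{|U|}$.

Each detector is due once per level, so at most $2(K+1)N$ slots can be nonempty. For large $d$, the probability of any overflow is below $Np^{\lceil d/2\rceil}$. Together with (3) and Lemmas 2 and 6, this proves part 1 of Theorem 1.

*Message length.* The function $m\log(2+n/m)$ is increasing and subadditive in $m$. So the length of slot $k$ is
$$O\big(n_kq_k\log(1/q_k)\big)+O\big(d\log(1/p)\log(2+n_k/d)\big). \tag{4}$$

For $k<K$ and large $d$, we have $\tau\ge b$ and hence $n_k=O(2^{10k}bd\tau)$. Because $q\le1/2$, the first terms of (4) sum to
$$O\Big(bd\tau\big[p\log(1/p)+q^2\log(1/q)\big]\Big)=O\big(p\log^2(1/p)\,d\tau\big).$$
The second terms sum to $O_p(d(\log\log d)^2)=o(d\log d)$.

For $k=K$ and large $d$, we have $n_K\le d^3$ and $q_K\le d^{-4}$. This slot takes $O(d\log(1/p)\log d)$ bits.

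Since $\log d\le p\tau$, the whole message has $O(p\log^2(1/p)\,d\tau)$ bits. Each link relays $O(1)$ messages per frame. Width $O(p\log^2(1/p)\,d)$ therefore delivers every message within $O(\tau)$ rounds, which proves part 2.

### D. Latency of RimNet

The window of a block that ends at round $t$ ends by round $t+d$. By Lemma 2 and §VII, its node knows $\sigma_K$ on the window by round $t+d+R_K+O(\tau)$. It then runs one matching. Every stage is pipelined and has a fixed duration, so no queue grows. This proves part 3 and completes the proof of Theorem 1. ∎

*Proof of Theorem 2.* Assume that there is no overflow and no bad set, as both events are already counted in Theorem 1. Let $X$ be the open part of $C^*$. By Lemma 6, $C^*=C^\circ+X$, and so
$$\partial X=\sigma_K+\partial C^\circ,\qquad\lambda(E)=\lambda(C_{\rm pre}+C^\circ)+\lambda(X).$$
Since $|\partial X\cap Y_j|\equiv|X\cap\mathrm{cut}(Y_j)|\pmod2$, equation (1) gives $v_j=\lambda(E)+\lambda_j(X)$.

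The $\lambda_j$ are disjoint. The majority is therefore correct if $C^*$ has fewer than $D/2$ edges in $U=\bigcup_j\lambda_j$.

Let $U^+$ be the edges within distance $d$ of $U$. By Lemma 6, every component of $F\cup C^*$ that meets $U$ lies in $U^+$. Inequality (2) then gives $|C^*\cap U|\le|F\cap U^+|$. For large $d$, we have $|U^+|\le\kappa d^{a+3}\le2^{w_{K-1}}$. Lemma 5 with $x=q$ yields
$$\Pr\big[|F\cap U^+|\ge\lceil D/2\rceil\big]\le e\,q^{\lceil D/2\rceil}.$$

It remains to bound the time. The settled part of the first term of (1) is already in the Pauli frame. The rest is a sum of $\mathrm{poly}(d)$ bits. By Lemma 2 and readiness, each bit is known to its owner by round $t^*+O(\tau)$. Each node computes its $D$ shares in depth $O(\log d)$, and the tree adds these vectors in $O_p(1)$ rounds per level. The majority takes depth $O(\log d)$. ∎

**Corollary.** *Split a memory of $d$ rounds between two modules, with (A1)–(A3) and $p<p_0$. A streaming schedule with $O(d)$ bits per cycle decides the outcome $O_p(\log d)$ cycles after readout, with error $e^{-\Omega(d)}$.*

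*Proof.* Place the halves in adjacent tiles and let one module act as the root. If checks on the seam are shared between the modules, as in [5], one module forwards its $O(d)$ shares each round. The outcome is $d$-ready at readout by Lemma 1, so Theorem 2 applies. ∎

### E. Comparison with Related Work

| | Scope | Data across a border per round | Proven accuracy | Delay |
|---|---|---|---|---|
| DecoNet [1] | $l$ patches | $O(d)$ boundary bits, plus any window buffers | Empirical only | At least $3d$ rounds, plus $O(\log l)$ |
| Modular decoding [4] | $l$ patches | $\Theta(d^2)$ buffer detectors | Corrects fewer than $d/2$ faults | Two decoding stages |
| Scavino Alfaro [5] | One memory, two modules | $\Theta(d)$ on average | $e^{-cd}$ | $O(\log d)$ once earlier work is complete |
| RimNet, Theorem 1 | $l$ patches | $O(p\log^2(1/p)\,d)$, fixed | $N(Cp)^{\lceil d/2\rceil}$ | $d+o(d)$ rounds and one matching, plus $O(\log l)$ |
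| RimNet, Theorem 2 | Ready outcomes | Same | Adds $e\,q^{\lceil D/2\rceil}$ | $O_p(\log d+\log l)$, streaming |

The orders in $d$ of our link width and reaction time match the lower bounds that [5] proves for its circuit.

The constants are far from practical. Our proof gives $p_0<10^{-20}$ and requires very large $d$. It therefore does not improve DecoNet's measured performance at $d=5$, and it does not settle the question of [5] at the 0.1% noise used there. Theorem 2 treats one outcome at a time in the tree, so the limit on root capacity noted in [1] remains.

## IX. Conclusion

RimNet shows that dividing a decoder among many nodes need not reduce its error exponent or require copies of the neighbors' bulk syndrome. Below a constant noise rate, one stream of $O(d)$ bits per round from each node gives the exponent $\lceil d/2\rceil$ for dynamic lattice surgery. The same streams give logarithmic reaction time for readouts and merge parities. Whether graded export works well at realistic noise rates and distances remains to be tested.
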